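# EXACT SIMULATION OF ONE-DIMENSIONAL DIFFUSION PROCESSES WITH MEASURABLE COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

This article gives an algorithm that samples a one-dimensional diffusion process and its exit time without bias, when the coefficients of the generator are only measurable, bounded and elliptic. The coefficients are merely evaluated at finitely many random points. The running time has exponential tails, grows linearly with the time horizon and is polynomial in the ellipticity ratio. A lower bound shows that only the degree of this polynomial can be improved.

**1. Introduction.** We study the simulation of the diffusion process $X$ with generator

$$L=\frac{\rho}{2}\frac{d}{dx}\Big(a\frac{d}{dx}\Big)+b\frac{d}{dx} \tag{1}$$

when the characteristic $(a,\rho,b)$ has no regularity. This covers SDEs with a measurable diffusion coefficient ($a=1$), divergence-form operators ($\rho=1$), and Brownian motion in a bounded measurable potential $V$ ($a=1/\rho=e^{-V}$, $b=0$).

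Lejay and Martinez [15] treat piecewise smooth coefficients with isolated jumps. They replace them by step functions and simulate the resulting process through the skew Brownian motion. Their Propositions 6 and 7 bound the bias by the uniform error made on the coefficients. By their count, a bias $\Delta$ takes about $\Delta^{-2}$ steps per path, hence $\Delta^{-4}$ steps for a Monte Carlo computation. We remove both the smoothness assumption and the bias. The cost per path is then independent of $\Delta$, and the total cost is $O(\Delta^{-2})$.

A simple example shows why point values may suffice. Let $b=0$, and draw $Y$ by rejection from the density proportional to $1/a$ on $(-1,1)$. Then $\mathbb P[Y<x]$ is exactly the probability that $X$, started at $x$, leaves this interval at $1$. No integral has been computed.

The difficulty is to do the same for the time variable. Fourier inversion gives unbiased estimators of the space-time densities, but they are signed, and they cannot be turned into acceptance tests where the densities are very small. We overcome this in two ways. First, we write each density as a sum of exponentially tilted densities, which is never small, times the winning probability in a gambler's ruin game that can be played exactly. Second, very early exits are produced by a subcritical recursion on smaller intervals.

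The schemes that followed [15] include an Euler scheme for interface problems [16], a random walk for measurable coefficients [6], and Markov chains for general diffusions with Wasserstein rates below $1/4$ [1, 2]. All are biased. Exact methods based on the Lamperti and Girsanov transforms [3] have been extended to exit times [9] and to isolated jumps of the drift or skew points [5, 7, 19]. They require smoothness away from those points.

The closest result is that of Blanchet, Jin and Liu [4]. Using only point evaluations, they sample SDEs with $\mathcal C^1_b$ coefficients exactly, at an expected cost that is linear in the horizon, and they prove this order optimal. They also handle Gaussian tails by a subcritical recursion. Their work covers all dimensions, time-dependent coefficients and bridges, which ours does not. Their parametrix expansion, however, relies on the regularity of the coefficients. We know of no earlier exact method for measurable coefficients.

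*Outline of the article.* Section 2 reduces the problem to a unit interval, and Section 3 studies the killed semi-group there. Section 4 gives rules for handling unbiased estimators, which Section 5 applies to the densities. Section 6 samples the exit from a space-time rectangle. The algorithm is in Section 7 and the lower bound in Section 8.

HYPOTHESES. Let $D=(\ell,r)$ be a bounded or unbounded interval. Each finite endpoint is absorbing (Dirichlet) or reflecting (Neumann). The coefficients are Borel functions with

$$\lambda\le a,\rho\le\Lambda,\qquad |b|\le B, \tag{2}$$

where $\lambda>0$, and we set $\kappa=\Lambda/\lambda$. The process $X$ is the diffusion whose scale function and speed measure have densities

$$S'=e^{-H}/a,\qquad m'=2e^{H}/\rho,\qquad\text{where } H'=2b/(a\rho).$$

Thus $L=\frac{d}{dm}\frac{d}{dS}$. We write $\tau$ for the absorption time.

An algorithm knows $\lambda,\Lambda,B,D$ and the boundary conditions. As in [4], it computes with exact real numbers. One unit of *cost* is charged for each arithmetic operation, comparison, integer part, elementary function, uniform random number, and evaluation of $(a,\rho,b)$ at a point.

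THEOREM 1. *There are an absolute constant $\gamma$ and an algorithm with the following property. Given $x_0\in D$, $T\in(0,\infty)$ and $\varepsilon\in(0,\infty]$, it returns a finite sequence $(t_k,x_k)_{0\le k\le N}$ which can be coupled with $X$ under $\mathbb P_{x_0}$ so that*

$$0=t_0<\dots<t_N=T\wedge\tau,\qquad x_k=X_{t_k},\qquad \sup_{t_k\le t\le t_{k+1}}|X_t-x_k|\le\varepsilon .$$

*For every characteristic satisfying (2), its cost $\mathcal C$ satisfies*

$$\mathbb E\exp\Big(\frac{\mathcal C}{(2\kappa)^\gamma}\Big)\le e^{1+\Theta},\qquad \Theta=\frac{B^2T}{\lambda^2}+\frac{\lambda^2T}{\varepsilon^2}. \tag{3}$$

Taking $\varepsilon=\infty$ gives an exact sample of $(T\wedge\tau,X_{T\wedge\tau})$ at expected cost at most $(2\kappa)^\gamma(1+B^2T/\lambda^2)$. Without drift, this bound does not depend on $T$.

THEOREM 2. *Let $D=\mathbb R$ and $x_0=0$. Consider an algorithm which stops almost surely and returns a sample of $X_T$ for every piecewise constant characteristic satisfying (2). Let $\mathcal N$ be its number of evaluations. With suprema over these characteristics,*

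$$\sup\mathbb E\,\mathcal N\ \ge\ \frac{\kappa^2}{1280}\Big(1+\frac{B^2T}{\lambda^2}\Big)-1 .$$

*If $\kappa>1$, there is also $C'=C'(\lambda,\Lambda,B,T)$ such that $\sup\mathbb P[\mathcal N>n]\ge e^{-C'n}$ for all $n\ge1$.*

So the dependence on $T$ and $B$ is optimal, and so is the exponential form of the tail. We do not determine the best exponent of $\kappa$, which lies between $2$ and $\gamma$. Our $\gamma$ is large, and we make no claim of practical efficiency.

**2. Changing the scale.** At a reflecting endpoint, extend $a$ and $\rho$ evenly and $b$ oddly. If both endpoints reflect, continue periodically. Then $X$ is the image of the extended process under a $1$-Lipschitz folding map. We may therefore assume that all finite endpoints are absorbing.

Let $I=(-1,1)$. A *medium* is a characteristic on $I$ with $1\le a,\rho\le\kappa$ and $|b|\le1$. If $h\le\lambda^2/B$, the process $(X_{h^2t/\lambda^2}-c)/h$ has characteristic

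$$(a/\lambda,\ \rho/\lambda,\ hb/\lambda^2)(c+h\,\cdot),$$

which is a medium. In particular, restricting a medium to a subinterval and rescaling gives another medium. Affine maps compose, so an evaluation has bounded cost however often we rescale.

NOTATION. The letter $C$ denotes an absolute constant and $K$ a number of the form $(2\kappa)^C$. Both may change at each occurrence. Constants with a subscript are fixed once chosen and are known to the algorithm. In Sections 3–6, all statements are uniform over media.

**3. Properties of the killed semi-group.** Fix a medium and take $H(0)=0$, so that $1/K\le S',m'\le C$. Let $\sigma$ be the exit time from $I$, and $p_t(x,y)$ the density of the killed process with respect to $m$.

3.1. *Classical formulae.* We recall some Sturm–Liouville theory; see [12, 13]. For $J=(u,v)\subset I$, let $\mu_1^J<\mu_2^J<\cdots$ be the Dirichlet eigenvalues of $-L$, with eigenfunctions $\phi_k^J$ orthonormal in $L^2(m)$. By the min–max principle,

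$$\frac{k^2}{C|J|^2}\le\mu_k^J\le \frac{Kk^2}{|J|^2}. \tag{4}$$

The Green function is $G_z^J(x,y)=\sum_k\phi^J_k(x)\phi^J_k(y)/(z+\mu_k^J)$, and this series converges absolutely and uniformly. We drop the superscript when $J=I$, and write $G=G_0$. If $J=(c-h,c+h)$ and $\widetilde G$ refers to the rescaled medium, then

$$G_z^J(c+hx,c+hy)=he^{-H(c)}\,\widetilde G_{h^2z}(x,y). \tag{5}$$

Let $U_J(z)=f(v)$, where $Lf=zf$, $f(u)=0$ and $\frac{df}{dS}(u)=1$. This entire function has order at most $1/2$ and simple zeros at the points $-\mu_k^J$. Hence $U_J(z)=(S(v)-S(u))e^{\psi_J(z)}$, where, for $z\notin(-\infty,0)$,

$$\psi_J(z)=\sum_k\log\Big(1+\frac z{\mu_k^J}\Big),\qquad \psi_J'(z)=\int_JG_z^J(w,w)\,m(dw). \tag{6}$$

We set $\psi_\emptyset=0$. Let $\pi_\pm(x)=\mathbb P_x[X_\sigma=\pm1]$, which are affine functions of $S(x)$. Let $q_z^\pm(x)=\mathbb E_x[e^{-z\sigma};X_\sigma=\pm1]$, continued analytically in $z$. For $x\le y$,

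$$G_z^J(x,y)=\frac{U_{(u,x)}(z)\,U_{(y,v)}(z)}{U_J(z)},\qquad q_z^+(x)=\frac{U_{(-1,x)}(z)}{U_I(z)}. \tag{7}$$

Moreover,

$$q_z^\pm(x)=\pi_\pm(x)-z\int_IG_z(x,w)\pi_\pm(w)\,m(dw). \tag{8}$$

Formula (7) at $z=0$, and the concavity of $\phi_1>0$ as a function of $S$, give

$$\frac{(1-|x|)(1-|y|)}K\le G(x,y)\le K(1-|y|),\qquad \phi_1(x)\ge\frac{1-|x|}K\max\phi_1 . \tag{9}$$

Also $\max\phi_1\ge m(I)^{-1/2}\ge1/C$.

3.2. *The densities to be simulated.* Let $x\in I$. For $y\in I$, set $g_{x,y}(t)=p_t(x,y)/G(x,y)$. For $y=\pm1$, let $g_{x,y}$ be the density of $\sigma$ under $\mathbb P_x$ given $X_\sigma=y$, so that

$$\pi_\pm(x)\,g_{x,\pm1}(t)=-\partial_t\int_I p_t(x,w)\pi_\pm(w)\,m(dw). \tag{10}$$

In both cases $g=g_{x,y}$ is a continuous probability density on $(0,\infty)$. We treat $x\le y$, the other case being symmetric. By (7), the Laplace transform of $g$ is $e^{-\Psi}$, with

$$\Psi=\psi_I-\psi_{(-1,x)}-\psi_{(y,1)} .$$

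Using (7) again,

$$e^{-\Psi}=e^{-\psi_{(x,y)}}A_1A_2,\qquad A_1(z)=\frac{G_z(x,x)}{G_0(x,x)},\qquad A_2(z)=\frac{G^{(x,1)}_z(y,y)}{G^{(x,1)}_0(y,y)}, \tag{11}$$

where $A_2=1$ if $y\in\{x,1\}$. Otherwise $A_2$, like $A_1$, is a convex combination of functions $\mu/(z+\mu)$ with $\mu\ge1/C$.

Thus $g$ is the density of a sum $\xi+\eta_1+\eta_2$ of independent variables, in the spirit of [13]:

- $\xi$ is a sum of independent exponential variables with rates $\mu_k^{(x,y)}$, and is zero if $x=y$;
- $\eta_1$ has density $p_t(x,x)/G(x,x)$;
- $\eta_2$ is zero or a mixture of exponential variables with rates at least $1/C$.

We now fix some constants. Keeping only the first term of $\xi$ shows that $\mathbb P_x[\sigma\le t]\le Kt$ for $|x|\le1/2$. So we can choose $T_0\in[1/K,1]$ with $T_0\mu_1\le1$ and

$$\mathbb P_x[\sigma\le T_0]\le1/4\qquad\text{if }|x|\le1/2. \tag{12}$$

Both $\mathbb E_x\sigma$ and the probability of leaving at the far endpoint are at most $K(1-|x|)$. So we can choose $d_0\in[1/K,1/2]$ with

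$$\mathbb P_x[\sigma<T_0,\ X_\sigma=\operatorname{sgn}x]\ge1/2\qquad\text{if }1-|x|=d_0. \tag{13}$$

By (9),

$$\mathbb P_x[\sigma>T_0]\ge e^{-\mu_1T_0}\,\frac{\phi_1(x)}{\max\phi_1}\ge\frac1K\qquad\text{if }1-|x|\ge d_0. \tag{14}$$

Finally, let $T_1=T_0(d_0/n_0)^2$, where $n_0$ is an absolute integer chosen in Section 6. We call $(x,y,t)$ *admissible* if $1-|x|\ge d_0$, $|y|\le1$ and $T_1\le t\le T_0$.

3.3. *Exponential tilting.* For integers $j\ge0$, set $g_j(t)=e^{\Psi(j)-jt}g(t)$. The value $g(t)$ can be exponentially small in $\kappa$, but one of the tilted values is not.

LEMMA 1. *There is an integer $j_*\le K$ such that $\max_{0\le j\le j_*}g_j(t)\ge1/K$ for all admissible $(x,y,t)$.*

PROOF. Let $F$ be the distribution function of $\xi$. It is log-concave, as a limit of distribution functions of finite sums of independent exponential variables.

By (4), $\psi_{(x,y)}(z)\le C_1\sqrt z$ for $z\ge0$, with $C_1$ absolute. Hence $F(v)\ge e^{-C_1\sqrt z}-e^{-zv}$. Taking $v=T_1/4$ and $z=(C_1+1)^2/v^2$ gives $F(T_1/4)\ge e^{-K}$. By concavity, the slopes of $\log F$ on $[T_1/2,\infty)$ lie in $[0,K_1]$ for some $K_1\le K$.

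Set $j_*=\lceil K_1+2/T_1\rceil+2$ and $u=t-1/j_*\ge T_1/2$. Let $s$ be a slope of $\log F$ at $u$, and let $j=\lceil s\rceil+1\le j_*$. Since $F(v)\le F(u)e^{s(v-u)}$ and $j-s\ge1$,

$$e^{-\Psi(j)}\le \mathbb E e^{-j\xi}=j\int_0^\infty e^{-jv}F(v)\,dv\le jF(u)e^{-su}\le j_*F(u)\,e^{3-jt}.$$

The last step uses $su\ge(j-2)u\ge jt-3$.

By (9), the density of $\eta_1$ is at least $e^{-\mu_1T_0}\phi_1(x)^2/G(x,x)\ge1/K$ on $(0,T_0]$. Therefore

$$g(t)\ge\frac1K\,\mathbb P[\xi+\eta_2<t]\ge\frac1K\,F(u)\,\mathbb P[\eta_2<1/j_*]\ge\frac{F(u)}K .$$

The two displays give $g_j(t)\ge1/K$. □

LEMMA 2. *There is $\delta_1\in[1/K,1/2]$ with the following property. Let $0<\delta\le\delta_1$, and let $\Gamma$ be the contour $\zeta=i\omega-\delta|\omega|$, $\omega\in\mathbb R$. For $j\ge0$, $\zeta\in\Gamma$ and $t>0$,*

$$\operatorname{Re}\big(\Psi(j)-\Psi(j+\zeta)\big)\le2+\tfrac12\delta T_1|\omega|, \tag{15}$$

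$$g_j(t)=\frac1{2\pi i}\int_\Gamma e^{\zeta t+\Psi(j)-\Psi(j+\zeta)}\,d\zeta. \tag{16}$$

PROOF. For $\mu>0$ and $v=|\omega|/(j+\mu)$,

$$\Big|1+\frac{\zeta}{j+\mu}\Big|^2\ge1-2\delta v+v^2\ge1-\min(\delta^2,2\delta v). \tag{17}$$

Hence $|A_1A_2(j+\zeta)|\le\frac43A_1A_2(j)$. Splitting the sum (6) at an index $k_0$ and using (4) and (17), we also get

$$\operatorname{Re}\big(\psi_{(x,y)}(j)-\psi_{(x,y)}(j+\zeta)\big)\le k_0\delta^2+C\delta|\omega|/k_0 .$$

Take $k_0=\lceil2C/T_1\rceil$ and $\delta_1=\min(1/2,k_0^{-1/2})$. Then (15) follows from (11).

Integrating the eigenfunction expansion term by term, which (17) allows, gives

$$p_t(x,y)=\frac1{2\pi i}\int_{j+\Gamma}e^{zt}G_z(x,y)\,dz .$$

This is (16) for $y\in I$. For $y=1$, insert this formula in (10), and use (8) together with $\int_{j+\Gamma}e^{zt}\,dz=0$. □

**4. Estimators and coins.** A procedure is *fast* if $\mathbb E\exp(\text{cost}/K)\le2$, uniformly in the medium and in its arguments. A tail bound $\mathbb P[\text{cost}>n]\le Ke^{-n/K}$ is enough for this.

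A quantity $q$ is *estimable* if a fast procedure returns a variable $W$ with $\mathbb EW=q$ and $|W|\le K$. A *$q$-coin* is a Bernoulli variable with mean $q$. Every call uses fresh random numbers. The rules below will be nested a bounded number of times, so all exponents of $\kappa$ remain absolute.

LEMMA 3. *Suppose that a procedure calls subroutines whose costs $c_i$ satisfy $\mathbb Ee^{c_i/M}\le2$ conditionally on the past. Let $\mathcal C$ be its cost, and $\mathcal C'$ its cost when each call counts as one operation. For $0\le\theta\le1/(2M)$,*

$$\mathbb Ee^{\theta\mathcal C}\le\big(\mathbb Ee^{2\theta(1+M)\mathcal C'}\big)^{1/2}.$$

*In particular, a procedure that is fast when calls to fast subroutines count as one operation is itself fast.*

PROOF. By Jensen's inequality, $\prod_{i\le k}e^{2\theta(c_i-M)}$ is a supermartingale. Its value $Z$ after the last call has mean at most $1$. Since $e^{\theta\mathcal C}\le Z^{1/2}e^{\theta(1+M)\mathcal C'}$, the Cauchy–Schwarz inequality applies. □

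The next lemma is a quantitative form of the Bernoulli factory of Nacu and Peres [18], run as in [14]. We include the proof because we need polynomial constants.

LEMMA 4. *Let $M\ge1$ and $0<\eta\le1/2$. From independent copies of a real variable $W$ with $|W|\le M$ and $q=\mathbb EW\in[\eta,1-\eta]$, one can produce a $q$-coin. Counting each copy as one operation, the cost satisfies $\mathbb E\exp(\mathcal C'/(2M/\eta)^C)\le2$.*

PROOF. By randomizing, assume $W=\pm M$. Let $x_n$ be the mean of the first $n$ copies. Let $F$ be the projection onto $[\eta/4,1-\eta/4]$, and $d$ the distance to $[\eta/2,1-\eta/2]$. Set $A=8M/\eta$ and $\beta=\eta^2/(128M^2)$.

Given $x_{2n}$, the variable $x_n$ is the mean of a sample without replacement. We claim that

$$\big|\mathbb E[F(x_n)\mid x_{2n}]-F(x_{2n})\big|\le A\big(e^{-\beta n}+n^{-1/2}d(x_{2n})\big). \tag{18}$$

If $d(x_{2n})\le\eta/8$, then $F(x_{2n})=x_{2n}$, and $F(x_n)=x_n$ unless $|x_n-x_{2n}|>\eta/8$. By Hoeffding's inequality [10], the left side is at most $4Me^{-\beta n}$. If $d(x_{2n})>\eta/8$, the left side is at most $M/\sqrt n$, because $F$ is $1$-Lipschitz. This proves (18).

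Let $w_n=4A(e^{-\beta n}+n^{-1/2}d)$, a convex function, and set $l_n=F-w_n$ and $u_n=F+w_n$. Choose $n_1$, polynomial in $M/\eta$, with $e^{-\beta n_1}\le1/2$ and $w_{n_1}\le\eta/4$ on $[-M,M]$. For $n\ge n_1$ we have $0\le l_n<u_n\le1$, and $(w_n-w_{2n})(x_{2n})$ dominates the right side of (18). Jensen's inequality then gives

$$l^*:=\mathbb E[l_n(x_n)\mid x_{2n}]\le l_{2n}(x_{2n})<u_{2n}(x_{2n})\le u^*:=\mathbb E[u_n(x_n)\mid x_{2n}].$$

Both $l^*$ and $u^*$ are hypergeometric sums, computed in $O(n)$ operations.

At stage $n_1$, answer $1$ with probability $l_{n_1}(x_{n_1})$, answer $0$ with probability $1-u_{n_1}(x_{n_1})$, and otherwise continue. If there is no answer after stage $n$, draw $n$ more copies. Then answer $1$ and $0$ with respective probabilities

$$\frac{l_{2n}(x_{2n})-l^*}{u^*-l^*}\qquad\text{and}\qquad\frac{u^*-u_{2n}(x_{2n})}{u^*-l^*}.$$

By induction, given $x_n$, the probabilities of having answered $1$ and $0$ by stage $n$ are $l_n(x_n)$ and $1-u_n(x_n)$. The probability of going beyond stage $n$ is therefore $2\mathbb Ew_n(x_n)\le CAMe^{-\beta n}$, again by Hoeffding's inequality. The answer is $1$ with probability $\lim\mathbb E\,l_n(x_n)=q$. □

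LEMMA 5. (i) *Sums of at most $K$ estimable quantities are estimable. So are products of two of them, and their integrals over a parameter in an interval of length at most $2$.*

(ii) *Let $q\in\mathbb C^2$ be estimable, with $\|q\|:=|q_1|+|q_2|\le R$ for a known $R\le K$. If $\eta\ge1/K$, then $q$ has a fast unbiased estimator with $\|W\|\le R+\eta$. The same holds for scalars.*

(iii) *If $q$ is estimable and $q\ge1/K$, then $1/q$ is estimable.*

(iv) *If $q\in\mathbb C$ is estimable and $\operatorname{Re}q\le C$, then $e^q$ is estimable.*

PROOF. (i) Use independent estimators, and draw the variable of integration uniformly.

(ii) Let $\overline W$ be the mean of $k$ estimators of $q$, and $V$ its radial retraction onto the ball of radius $R$. Then $q'=\mathbb E[\overline W-V]$ is estimable, and

$$\|q'\|\le\mathbb E\|\overline W-q\|\le K/\sqrt k\le\eta/8$$

for a suitable $k\le K$. For each of the four real coordinates $q'_i$, apply Lemma 4 to $\frac12+2q'_i/\eta\in[\frac14,\frac34]$. This gives an unbiased estimator of $q'_i$ with values $\pm\eta/4$. Add these four estimators to $V$.

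(iii) Let $M\le K$ bound $q$. By (ii), $1-q/M$ has estimators $W_i$ bounded by some $\varrho\in[1/2,1-1/K]$. Draw $k\ge0$ with probability $(1-\varrho)\varrho^k$, and return $W_1\cdots W_k/(M(1-\varrho)\varrho^k)$.

(iv) Choose an integer $n\le K$ such that $q/n$ has estimators $W_i$ bounded by $1$. Draw $k\ge0$ with probability $2^{-k-1}$ and return $2^{k+1}W_1\cdots W_k/k!$. This estimates $e^{q/n}$. By (ii), $e^{q/n}$ then has an estimator bounded by $e^{C/n}+1/n$. The product of $n$ independent copies is bounded by $e^{C+1}$. □

**5. A coin for the densities.** We start near $z=0$ and then move to a sector.

LEMMA 6. *The quantities $e^{\pm H}$, $m'$, $\pi_\pm$ and $G(x,y)/(1-|y|)$ are estimable. There is $r_0\in[1/K,1]$ such that $G_z(x,y)$ and $q_z^\pm(x)$ are estimable for $|z|\le r_0$.*

PROOF. The function $H$ is an integral of point values. By Lemma 5, we can estimate in turn $e^{\pm H}$, $S'$, $m'$, the difference quotients of $S$, and $1/(S(1)-S(-1))$. With (7), this proves the first claim.

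Next, $G_z=\sum_{k\ge0}(-z)^kG^{*(k+1)}$, where kernels are composed with respect to $m$. Drawing the $k$ intermediate points uniformly gives an estimator of $G^{*(k+1)}(x,y)$. It uses $2k+1$ calls and is bounded by $M^{k+1}$, for some $1\le M\le K$. Take $r_0=1/(2M)$ and draw $k$ with probability $2^{-k-1}$. Finally, (8) handles $q_z^\pm$. □

LEMMA 7. *There is $\delta_2\ge1/K$ such that $G_z(x,y)$ and $\psi_J(z)/(1+|z|)$ are estimable for all $x,y\in I$, all $J\subset I$ and all $z$ in the sector $\mathcal S=\{\operatorname{Re}z\ge-\delta_2|\operatorname{Im}z|\}$.*

PROOF. If $\operatorname{Re}z\ge0$, then (11) and (4) give

$$|q_z^\pm(0)|\le\pi_\pm(0)\,(1+|z|^2/K)^{-1/2}.$$

By Lemma 6 and Cauchy's estimate, $q_z^\pm(0)$ is $K$-Lipschitz on $|z|\le r_0/2$. So there are $c_1,\delta_2\ge1/K$ such that

$$|q_z^+(0)|+|q_z^-(0)|\le1-2c_1\qquad\text{for }z\in\mathcal S,\quad r_0/16\le|z|\le r_0/4. \tag{19}$$

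Let $z\in\mathcal S$. By Lemma 6 we may assume $|z|>r_0/4$. Set $n=\lceil2\sqrt{|z|/r_0}\,\rceil$, so that $z/n^2$ lies in the range (19). For $|i|<n$, let $I_i=((i-1)/n,(i+1)/n)$. Let $u_i=G_z(i/n,y)$, with $u_{\pm n}=0$. For $x\in I_i$,

$$G_z(x,y)=G_z^{I_i}(x,y)+q_i^+(x)u_{i+1}+q_i^-(x)u_{i-1}. \tag{20}$$

Here $q_i^\pm$ are the exit transforms of $I_i$, and the first term vanishes if $y\notin I_i$. For $z>0$ this is the strong Markov property, and it extends analytically off the negative axis. By (5) and Lemma 6, the first term and the $q_i^\pm(x)$ are estimable. It remains to estimate the $u_i$.

At the points $x=i/n$, (20) is a linear system $u_i=v_i+q_i^+u_{i+1}+q_i^-u_{i-1}$. By (19), it has a unique solution. We solve it by the von Neumann–Ulam walk [8], starting with weight $1$. At site $i$, draw an estimator $(W^+,W^-)$ of $(q_i^+,q_i^-)$ with $|W^+|+|W^-|\le1-c_1$, using Lemma 5(ii).

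- With probability $|W^\pm|$, go to $i\pm1$ and multiply the weight by $W^\pm/|W^\pm|$. Return $0$ if the new site is $\pm n$.
- With the remaining probability $p\ge c_1$, stop. Return the weight times an independent estimator of $v_i$, divided by $p$.

The output is bounded by $K$, and the number of steps is dominated by a geometric variable of mean $1/c_1$. The mean output, as a function of the starting site, solves the system. Hence $u_i$ and $G_z(x,y)$ are estimable.

By (5), $G_z^J$ is estimable on $\mathcal S$ as well. By (6),

$$\psi_J(z)=z\int_0^1\!\int_JG^J_{vz}(w,w)\,m'(w)\,dw\,dv,$$

which proves the second claim. □

PROPOSITION 1. *There are $K_2\le K$ and a fast procedure that returns a $g_{x,y}(t)/K_2$-coin for every admissible $(x,y,t)$.*

PROOF. *Step 1: $g_j(t)$ is estimable for $j\le j_*$.* Use (16) with $\delta=\min(\delta_1,\delta_2)$, and set $\eta=\delta T_1/4$. For $\zeta\in\Gamma$, let

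$$q=\zeta t/2+\Psi(j)-\Psi(j+\zeta),\qquad n=\lceil1+|\omega|\rceil .$$

By Lemma 7, $q/n$ is estimable, and $\operatorname{Re}q\le2$ by (15). By Lemma 5(iv) and (ii), $e^{q/n}$ has a fast estimator bounded by $e^{2/n}+\eta\le e^{2/n+\eta}$.

Multiply $n$ independent copies, and then multiply by $e^{\zeta t/2}$. The result is an unbiased estimator of the integrand in (16), bounded by

$$e^{2+n\eta-2\eta|\omega|}\le Ce^{-\eta|\omega|}.$$

Now draw $\omega$ with density $\frac\eta2e^{-\eta|\omega|}$, reweight and take the real part. The output is bounded by $K$. Since $n$ has an exponential tail on the scale $1/\eta\le K$, Lemma 3 shows that the procedure is fast.

*Step 2: a factorization.* Set $Z_j=e^{\Psi(j)-jt}$, so that $Z_0=1$ and $g_j(t)=Z_jg(t)$. Then

$$g(t)=Q\cdot\frac{Z_0}{Z_0+\dots+Z_{j_*}},\qquad Q=\sum_{j=0}^{j_*}g_j(t). \tag{21}$$

By Step 1, $Q$ is estimable, so $Q\le K_2/2$ for some $K_2\le K$. By Lemma 1, $Q\ge1/K$. Lemma 4 thus gives a fast $Q/K_2$-coin.

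*Step 3: the gambler's ruin.* Consider the nearest-neighbor walk on $\{0,\dots,j_*+1\}$, absorbed at both ends, that goes up from $j$ with probability

$$\alpha_j=\frac1{1+Z_j/Z_{j-1}}.$$

Started at $1$, it is absorbed at $j_*+1$ with probability equal to the second factor in (21).

On $[0,\infty)$, the function $\Psi$ is increasing and concave, and $\Psi'(0)\le\psi_I'(0)\le C$. Hence $\log(Z_j/Z_{j-1})=\Psi(j)-\Psi(j-1)-t$ lies in $[-1,C]$, and it is estimable by Lemma 7. By Lemmas 5 and 4, we have fast $\alpha_j$-coins.

By concavity, $\alpha_j$ is nondecreasing in $j$. So there is $c\in[0,j_*+1]$ with $(j-c)(2\alpha_j-1)\ge0$ for all $j$. The squared distance from the walk to $c$ then gains at least $1$ in mean at each step. From any site, the mean absorption time is at most $(j_*+1)^2$, and the Markov property gives an exponential tail on this scale.

The game is therefore fast. Multiply its outcome by the coin of Step 2. □

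**6. The exit from a rectangle.** Let $\nu_x$ be the law of $(\sigma\wedge T_0,X_{\sigma\wedge T_0})$ under $\mathbb P_x$. It has density $\pi_\pm(x)g_{x,\pm1}(t)$ on the two sides of $[0,T_0]\times I$, and density $G(x,y)m'(y)g_{x,y}(T_0)$ on the top.

PROPOSITION 2. *A fast procedure returns an exact sample of $\nu_x$ whenever $1-|x|\ge d_0$.*

Write $\nu_x=\nu^{\rm e}+\nu^{\rm b}$, where the *early* part $\nu^{\rm e}$ is the restriction to $\{t<T_1\}$ and $\nu^{\rm b}$ is the *bulk*. The routines below may fail, so their output laws are sub-probability measures.

6.1. *The bulk routine.* By Lemma 6 and (9), the factors $\pi_\pm(x)$ and $G(x,y)m'(y)/(1-|y|)$ are estimable and lie in $[1/K,K_3/2]$, for some $K_3\le K$.

Choose one of the three faces uniformly. On a side, draw $t$ uniformly in $[0,1]$, and fail unless $t\in[T_1,T_0]$. On the top, draw $y$ with density $1-|y|$. Flip the coin of Proposition 1. By Lemma 4, also flip a coin whose mean is the corresponding factor divided by $K_3$. Return the point if both coins show $1$.

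This routine is fast. Its output law is $c_0\nu^{\rm b}$, with $c_0=1/(3K_2K_3)$.

6.2. *The early routine.* Let $s=d_0/n_0$. Cut each of $[-1,x]$ and $[x,1]$ into at least $n_0$ equal pieces with length in $[s,2s]$.

Let $w$ be an interior grid point with neighbors $w_\pm$, and let $h=(w_+-w_-)/2$. A *move* from $w$ is a sample of the exit from $[0,T_0h^2]\times(w_-,w_+)$ by the process started at $w$. After rescaling, it is a sample of $\nu_{x'}$ in another medium, with $|x'|\le1/3$. For now, assume that moves can be drawn exactly. By (12), a move ends on the top with probability at least $3/4$, and it then lasts at least $T_0s^2=T_1$.

Label a move $\pm$ if it ends on the side $w_\pm$. If it ends on the top, label it $+$, $-$ or $0$ with probabilities $\frac1{10}$, $\frac1{10}$ and $\frac45$. Each label then has probability at least $c_*=3/40$. The probability $p$ of a nonzero label lies in $[\frac15,\frac25]$.

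A *boosted move* is made as follows. From the labels of independent moves, produce a $2p$-coin by Lemma 4, whose constants are absolute here. Fail if the coin shows $0$. Otherwise, draw moves until one has a nonzero label, and keep that one. Its law is twice the law of a move restricted to nonzero labels.

The routine starts at $x$, makes $n_0$ boosted moves, and then makes ordinary moves. A label $\pm$ takes it to $w_\pm$, and a label $0$ makes it fail. On reaching $\pm1$, it adds up the durations of the moves it kept. If their sum $t$ is less than $T_1$, it returns $(t,\pm1)$. Otherwise it fails.

LEMMA 8. *The output law of this routine is $2^{n_0}\nu^{\rm e}$. The number of moves it draws has mean at most $Cn_0$, and an exponential tail depending only on $n_0$.*

PROOF. Cut a path of $X$ at its successive visits to neighboring grid points. On $\{\sigma<T_1\}$, there are at least $n_0$ pieces. Each lasts less than $T_1$, so each is a move ending on a side. By the strong Markov property, $\nu^{\rm e}$ is the sum over grid paths of the convolutions of these side laws, restricted to $t<T_1$.

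The routine multiplies the weight of each such path by $2^{n_0}$. Any path that uses a move ending on the top is rejected by the final test. The second claim follows from Lemmas 3 and 4 and from $p\in[\frac15,\frac25]$. □

In particular, $\nu^{\rm e}$ has mass at most $2^{-n_0}\le1/2$.

6.3. *The recursion.* A *trial* runs the bulk routine with probability $1/2$, runs the early routine with probability $c_02^{-n_0-1}$, and otherwise fails. Its output law is $\frac{c_0}2\nu_x$. The procedure $\mathcal A$ repeats trials until one succeeds, and it draws the moves by calling itself.

PROOF OF PROPOSITION 2. We truncate the recursion, as in [11]. Let $\mathcal A_0$ be an ideal exact sampler with zero cost. Let $\mathcal A_d$ be the procedure above with moves drawn by $\mathcal A_{d-1}$. By induction, $\mathcal A_d$ is exact. Denote its cost by $\mathcal C_d$.

To bound $\mathcal C_d$, prolong the run until the first success of the bulk routine. Let $N$ be the number of moves drawn in the prolonged run, and $\mathcal C'\ge N$ its cost when each move counts as one operation. Both are determined by the labels and by the random numbers used outside the moves.

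The number of trials is geometric with mean at most $4/c_0$. By Lemmas 3 and 8,

$$\mathbb Ee^{\mathcal C'/K}\le2,\qquad \mathbb EN\le\frac4{c_0}\cdot c_02^{-n_0-1}\cdot Cn_0 .$$

The constant $c_0$ cancels. We can thus fix the absolute integer $n_0$ so that $\mathbb EN\le c_*/4$.

We claim that $\mathbb Ee^{\theta\mathcal C_d}\le1+u$ for all $d$, for some $1/K\le\theta\le u\le1$. This is clear for $d=0$. Assume it for $d-1$. The cost $c$ of a move then satisfies

$$\mathbb E[e^{\theta c}\mid\text{label}]\le1+u/c_* .$$

Given all the labels and the outside random numbers, the costs of the moves are independent. Hence

$$\mathbb Ee^{\theta\mathcal C_d}\le\mathbb Ee^{Y},\qquad Y=\theta\mathcal C'+uN/c_*\le15u\,\mathcal C'.$$

There is $K_4\le K$, independent of $d$, such that for $u\le1/K_4$,

$$\mathbb Ee^Y\le1+\mathbb EY+\mathbb E[Y^2e^Y]\le1+K_4\theta+u/4+K_4u^2 .$$

The choice $u=1/(4K_4)$ and $\theta=u/(4K_4)$ completes the induction.

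Finally, $\mathcal A$ and $\mathcal A_d$ coincide until a call is made at depth $d$, which takes at least $d$ operations. They therefore differ with probability at most $\mathbb P[\mathcal C_d\ge d]\le2e^{-\theta d}$. Also, the cost $\mathcal C$ of $\mathcal A$ satisfies $\mathcal C\wedge d\le\mathcal C_d$. Letting $d\to\infty$ shows that $\mathcal A$ stops almost surely, has output law $\nu_x$, and satisfies $\mathbb Ee^{\theta\mathcal C}\le2$. □

**7. The algorithm.** We return to $D$ and let the particle walk on space-time rectangles, as in [9, 17]. Set

$$h_*=\min\{\lambda^2/B,\ \varepsilon/2,\ (r-\ell)/2\}.$$

THE MAIN LOOP. Start at $(t,x)=(0,x_0)$, and repeat the following until $t=T$ or $x\in\{\ell,r\}$.

- Let $d$ be the distance from $x$ to $\{\ell,r\}$, and set $h=\min\{h_*,\ \lambda\sqrt{(T-t)/T_0},\ d/d_0\}$.
- If $d\ge h$, take $J=(x-h,x+h)$. Otherwise, let $J\subset D$ be the interval of length $2h$ adjacent to the endpoint of $D$ nearest to $x$.
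- Sample the exit from $[t,t+T_0h^2/\lambda^2]\times J$ by Section 2 and Proposition 2. This is allowed, since the rescaled starting point $x'$ has $1-|x'|=\min(1,d/h)\ge d_0$.
- Record the exit point and make it the new $(t,x)$.

7.1. *Exactness and efficiency.*

PROOF OF THEOREM 1. By the strong Markov property, the recorded points have the law of the successive exits of $X$ from these rectangles. Each rectangle has width at most $\varepsilon$. It remains to prove (3).

If $h=d/d_0$, call a step *good* when it ends at the nearest endpoint of $D$. Otherwise, call it good when it ends on the top. By (13) and (14), each step is good with conditional probability at least $c$, for some $c\ge1/K$.

A good step either ends the run or advances time by $T_0h_*^2/\lambda^2$. So the number $N'$ of good steps satisfies

$$N'\le1+\frac{\lambda^2(T\wedge\tau)}{T_0h_*^2}. \tag{22}$$

If $h_*<(r-\ell)/2$ or $D$ is unbounded, this is at most $1+4\Theta/T_0$. Otherwise $D$ rescales to $I$, and $\lambda^2\tau/h_*^2$ is the exit time $\sigma$ of a medium. Since $\sup_x\mathbb E_x\sigma\le C$, this time has an exponential tail with absolute constants. In both cases,

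$$\mathbb Ee^{\theta N'}\le e^{K\theta(1+\Theta)}\qquad\text{for }0\le\theta\le1/K .$$

In particular, the total number $N$ of steps is finite almost surely. As $e^{c/2}(1-c+c/e)\le1$, a supermartingale argument gives $\mathbb Ee^{cN/2-N'}\le1$. By the Jensen and Cauchy–Schwarz inequalities,

$$\mathbb Ee^{\theta N}\le\big(\mathbb Ee^{4\theta N'/c}\big)^{1/2}\qquad\text{for }0\le\theta\le c/4 .$$

Lemma 3 and Proposition 2 now give $\mathbb Ee^{\theta\mathcal C}\le e^{K\theta(1+\Theta)}$ for $0\le\theta\le1/K$. Taking $\theta=(2\kappa)^{-\gamma}$, with $\gamma$ large enough, proves (3). □

REMARK 1. If $D$ is bounded and has an absorbing endpoint, the loop also works with $T=\infty$. It returns $(\tau,X_\tau)$, as needed for elliptic problems. By (22), for $\varepsilon=\infty$ its expected cost is at most $K(1+B^2\,\mathbb E\tau/\lambda^2)$.

7.2. *Localization.* Suppose that (2) holds only on each compact subset of $\mathbb R$, with known constants, and that $X$ does not explode. At each step, impose $h\le1$ and use the constants of $[\lfloor x\rfloor-1,\lfloor x\rfloor+2]$. The path stays in a compact set up to time $T$, so the loop stops almost surely and is still exact.

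**8. A lower bound.** We use one convergence result [20]. Suppose that characteristics satisfy (2) on $\mathbb R$, and that $(1/a,\,1/\rho,\,b/(a\rho))$ converges weakly, locally, to a constant $(1/\bar a,\,1/\bar\rho,\,\bar b/(\bar a\bar\rho))$. Then the scale functions converge locally uniformly and the speed measures converge vaguely. Consequently, $X_T$ converges in law to a Gaussian variable with mean $\bar bT$ and variance $\bar a\bar\rho T$.

PROOF OF THEOREM 2. Cut $\mathbb R$ into cells of length $1/k$. Let $\chi_k$ be the characteristic equal to $(\lambda,\lambda,B)$ on the first fraction $1/\kappa$ of each cell, and to $(\Lambda,\Lambda,B)$ on the rest. As $k\to\infty$, $X_T$ tends in law to a Gaussian variable $Y$ with parameters

$$\bar a=\bar\rho=\frac{\Lambda}{2-1/\kappa}\ge\frac\Lambda2,\qquad \bar b\ge\frac{\bar a^2B}{\kappa\lambda^2}\ge\frac{\kappa B}4 .$$

Obtain $\chi_k'$ from $\chi_k$ by overwriting each cell with $(\lambda,\lambda,-B)$, independently with probability $1/2$. By the law of large numbers, $X_T$ now tends to a Gaussian variable $Y'$ with parameters

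$$\bar a'=\bar\rho'=\frac2{1/\bar a+1/\lambda}\le2\lambda,\qquad\bar b'\le0 .$$

Run the algorithm on $\chi_k$ and on $\chi'_k$ with the same random numbers. Suppose that the first run makes at most $n$ evaluations. With conditional probability at least $2^{-n}$, none of them falls in an overwritten cell, and the two runs coincide. Hence, for every $R$,

$$\mathbb P_{\chi_k}[\mathcal N\le n,\ \text{output}>R]\le2^n\,\mathbb E\,\mathbb P_{\chi_k'}[X_T>R]. \tag{23}$$

Letting $k\to\infty$ gives

$$\sup\mathbb P[\mathcal N>n]\ge\mathbb P[Y>R]-2^n\,\mathbb P[Y'>R]. \tag{24}$$

Take $R=\kappa BT/4+\Lambda\sqrt T/2$ and $A=\kappa^2(1+B^2T/\lambda^2)/128$. Then

$$\mathbb P[Y>R]\ge0.15,\qquad \mathbb P[Y'>R]\le e^{-R^2/(8\lambda^2T)}\le e^{-A}.$$

If $A\ge10$ and $n=\lfloor A\rfloor$, then $2^ne^{-A}\le0.05$. So (24) gives $\sup\mathbb E\,\mathcal N\ge A/10$. If $A<10$, the stated bound is negative and there is nothing to prove.

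If $\kappa>1$, then $\bar a>\lambda$, and hence $\bar a'<\bar a$. Take $R=C''\sqrt n$, with $C''$ large depending on $\lambda,\Lambda,B,T$. For all $n\ge1$, the last term of (24) is then at most half the preceding one, which is at least $2e^{-C'n}$. □

REMARK 2. An ellipticity constant has to be known. Suppose that one algorithm were exact for all $\lambda>0$, with $\Lambda=1$ and $B=0$. Apply the argument for (23) to the characteristic $(1,1,0)$, overwritten by $(\lambda,\lambda,0)$. Let $k\to\infty$ and then $\lambda\to0$. For Brownian motion this gives $\mathbb P[\mathcal N\le n,\ \text{output}>1]=0$ for every $n$, a contradiction.
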